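\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\hN}{\widehat N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{const}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\title{Hamiltonian cycles in $k$-connected hypergraphs\\ and bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $k$-connected bipartite graph with parts $X$ and $Y$ in which each vertex of $X$ has degree at least $\delta\ge |X|$. For all values of $k\ge2$, $|X|$ and $\delta$, we determine exactly how large $Y$ must be if no cycle of $G$ covers $X$. In particular, such a cycle exists whenever $|Y|\le (k+1)(\delta-k)+k-1$, and we describe the graphs with one more vertex in $Y$ that have none. This answers a question of Kostochka, Lavrov, Luo and Zirlin. The bound was known for $k=2$, where it had been conjectured by Jackson, and for $k=3$.

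In terms of hypergraphs, this is a Dirac-type condition for hamiltonian Berge cycles. The same method shows that the natural necessary condition for a hypergraph $\cH$ to be super-pancyclic is sufficient if $\delta(\cH)\ge |V(\cH)|$ and $|E(\cH)|\le 5\delta(\cH)-17$. The previous bound was $4\delta(\cH)-10$.

\medskip\noindent
{\bf Mathematics Subject Classification:} 05C38, 05C40, 05C65, 05C35.\\
{\bf Keywords:} Berge cycles, bipartite graphs, connectivity, super-pancyclic hypergraphs.
\end{abstract}

\section{Introduction}

\subsection{Cycles in bipartite graphs}

Write $\cG(n,m,\delta)$ for the family of bipartite graphs with parts $X$ and $Y$, where $|X|=n\ge 2$, $|Y|=m$, and all vertices of $X$ have degree at least $\delta$. A cycle in such a graph covers $X$ exactly when its length is $2n$. The graph $K_{n,n-1}$ shows that no assumption on the connectivity can replace the condition $\delta\ge n$. Under this condition, Jackson proved the following.

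\begin{thm}[Jackson~\cite{J}]
If $\delta\ge n$ and $m\le 2\delta-2$, then each graph in $\cG(n,m,\delta)$ has a cycle of length $2n$.
\end{thm}

He conjectured that for $2$-connected graphs it is enough to have $m\le 3\delta-5$. Kostochka, Luo and Zirlin confirmed this, and together with Lavrov they settled the $3$-connected case.

\begin{thm}[\cite{KLZ} for $k=2$, \cite{KLLZ1} for $k=3$]\label{known}
Let $k\in\{2,3\}$, $\delta\ge n$ and $m\le (k+1)(\delta-k)+k-1$. Then each $k$-connected graph in $\cG(n,m,\delta)$ has a cycle of length $2n$.
\end{thm}

The case $s=k$ of the next construction is the example used in \cite{KLZ,KLLZ1} to show sharpness. Smaller values of $s$ are needed when $n<k(k+1)$.

\begin{const}\label{ex}
Let $k\ge 2$, $1\le s\le k$ and $\delta\ge n\ge k(s+1)$. Partition a set $X$ of size $n$ into $S_X,X_0,\dots,X_k$ with $|S_X|=k-s$ and $|X_i|\ge s$. Let $Y$ be the disjoint union of $S_Y,Y_0,\dots,Y_k$ with $|S_Y|=s$ and $|Y_i|=\delta-s$. For each $i$, join all of $X_i\cup S_X$ to all of $Y_i\cup S_Y$. Let $\cF_{k,s}(n,\delta)$ be the family of graphs obtained in this way.

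Each of them belongs to $\cG(n,(k+1)\delta-ks,\delta)$. It is $k$-connected, since it is a union of $k$-connected complete bipartite graphs that share the $k$ vertices of $S_X\cup S_Y$. Removing these $k$ vertices leaves $k+1$ components that meet $X$, so no cycle covers $X$.
\end{const}

Note that $(k+1)\delta-k^2=(k+1)(\delta-k)+k$. The following question is raised at the end of \cite{KLLZ1}.

\begin{question}[Kostochka, Lavrov, Luo, Zirlin~\cite{KLLZ1}]\label{q}
Does Theorem~\ref{known} hold for every $k\ge4$? If so, do all extremal graphs with $m=(k+1)(\delta-k)+k$ come from Example~\ref{ex} with $s=k$?
\end{question}

We show that the answer to both parts is yes. Moreover, we find the exact threshold for every $n$.

\begin{thm}\label{main}
Let $k\ge 2$ and $\delta\ge n$, and put $s=\min\{k,\lfloor n/k\rfloor-1\}$. Let $G\in\cG(n,m,\delta)$ be $k$-connected. If $n<2k$, or if
\[
m\le (k+1)\delta-ks-1,
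\]
then $G$ has a cycle of length $2n$. In particular, this holds whenever $m\le (k+1)(\delta-k)+k-1$.
\end{thm}

By Example~\ref{ex}, the bound is best possible for all $k\geq 2$ and all $\delta\ge n\ge 2k$. The proof does not use Theorem~\ref{known}. It also yields the extremal graphs.

\begin{thm}\label{extremal}
Let $k\ge2$, $\delta\ge n$ and $m=(k+1)(\delta-k)+k$. If $G\in\cG(n,m,\delta)$ is $k$-connected and has no cycle of length $2n$, then $n\ge k(k+1)$ and $G\in\cF_{k,k}(n,\delta)$.
\end{thm}

\subsection{Berge cycles in hypergraphs}

Our hypergraphs may have edges of any size, and edges may be repeated. The degree of a vertex is the number of edges containing it.

\begin{definition}
The {\bf incidence graph} of a hypergraph $\cH$ has parts $X=V(\cH)$ and $Y=E(\cH)$, with each vertex of $\cH$ joined to the edges that contain it. We call $\cH$ {\bf $k$-connected} when this graph is $k$-connected. A {\bf Berge cycle} of $\cH$ is a cycle of the incidence graph, and its vertices in $X$ are its {\bf base vertices}. It is {\bf hamiltonian} if every vertex of $\cH$ is a base vertex.
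\end{definition}

The members of $\cG(n,m,\delta)$ are the incidence graphs of hypergraphs with $n$ vertices, $m$ edges and minimum degree at least $\delta$. So Theorem~\ref{main} gives the following.

\begin{cor}[Hypergraph version of Theorem~\ref{main}]
Let $k\ge 2$, and let $\cH$ be a $k$-connected hypergraph with $n$ vertices and $m$ edges. If $\cH$ has minimum degree at least
\[
\max\Big\{n,\ \frac{m+1+k\min\{k,\lfloor n/k\rfloor-1\}}{k+1}\Big\},
\]
then it has a hamiltonian Berge cycle.
\end{cor}

\subsection{Super-pancyclic hypergraphs}

A cycle $C$ in a graph $G\in\cG(n,m,\delta)$ is {\em based on} the set $V(C)\cap X$. The next notion was introduced in~\cite{KLZ}.

\begin{definition}
The graph $G$ is {\bf $X$-super-pancyclic} if it has a cycle based on each set of three or more vertices of $X$. A hypergraph is {\bf super-pancyclic} if its incidence graph is $X$-super-pancyclic.
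\end{definition}

For $B\subseteq X$, let $\hN(B)$ be the set of vertices with at least two neighbors in $B$. An $X$-super-pancyclic graph necessarily has the property
\begin{equation}\label{snp}
|\hN(B)|\ge |B|\ \text{ and }\ G[B\cup\hN(B)]\text{ is $2$-connected,}\quad\text{for all $B\subseteq X$ with $|B|\ge3$.}
\end{equation}
Kostochka, Lavrov, Luo and Zirlin~\cite{KLLZ2} conjectured that \eqref{snp} is also sufficient. For $\delta\ge n$ this was proved in \cite{KLZ} when $m\le 3\delta-5$, and in \cite{KLLZ2} when $m\le 4\delta-10$. The conjecture was verified for $n\le 6$ in \cite{KLLZ2}, and the case $n=7$ was added later.

\begin{thm}[Chen, Lavrov, Ma, Su, Vandenbussche~\cite{CLMSV}]\label{seven}
If $3\le |X|\le 7$ and $G$ satisfies~\eqref{snp}, then some cycle of $G$ covers $X$.
\end{thm}

This settles the case $n\le\delta\le 7$. We enlarge the known range of $m$ for every $\delta\ge 8$.

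\begin{thm}\label{pan}
Let $\delta\ge n$ and $m\le 5\delta-17$. Then each $G\in\cG(n,m,\delta)$ with property~\eqref{snp} is $X$-super-pancyclic.
\end{thm}

\begin{cor}[Hypergraph version of Theorem~\ref{pan}]\label{pan2}
Let $\cH$ be a hypergraph with $n$ vertices, $m$ edges and minimum degree at least $\max\{n,(m+17)/5\}$. Then $\cH$ is super-pancyclic if and only if its incidence graph satisfies~\eqref{snp}.
\end{cor}

The earlier proofs of Theorem~\ref{known} start from a longest cycle and bound the degrees of certain vertices on it two at a time. We start from a minimal set of vertices that lies on no cycle. Every vertex of this set can then play the role of the missing vertex, so a single extremal choice bounds the fans at all of them. Our choice of a cycle and a fan is modeled on the one made in \cite{KLLZ2} for minimal graphs that are not super-pancyclic. Claim~\ref{sep} is an argument of Chv\'atal--Erd\H os type~\cite{CE}, versions of which appear in \cite{KLZ,KLLZ1,KLLZ2}.

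The main tool, Lemma~\ref{count}, is related to a theorem of Ota~\cite{O}: a set $W$ in a $k$-connected graph $G$, $k\ge2$, lies on a cycle if, for all $t\ge k$, each independent set of $t+1$ vertices of $W$ has degree sum at least $|V(G)|+t^2-t$. In our setting Ota's theorem loses an additive term $n-t-1$ and gives no useful upper bound on $t$. The lemma is a local form of his inequality that avoids this loss.

Section~2 develops these tools for arbitrary graphs. Theorems~\ref{main} and~\ref{extremal} are proved in Section~3, and Theorem~\ref{pan} in Section~4.

\section{Tight triples and their properties}

For a vertex $z$ and a set $S\not\ni z$, a {\em $z,S$-fan} is a family of paths from $z$ to $S$ that pairwise share only $z$ and meet $S$ only in their last vertices. These last vertices are the {\em ends} of the fan, and their number is its {\em size}. By Menger's theorem, the largest size of a $z,S$-fan equals the smallest size of a set that avoids $z$ and meets all paths from $z$ to $S$. In a $k$-connected graph this number is at least $\min\{k,|S|\}$. For a set $S$, we write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$.

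Cycles are oriented. We write $C[p,q]$ for the segment of $C$ from $p$ to $q$ along the orientation, and $C^-[p,q]$ for the segment from $p$ to $q$ against it. A round bracket means that the corresponding endpoint is omitted.

\begin{definition}
A set $A$ of vertices is {\bf critical} if no cycle contains $A$, but each proper subset of $A$ is contained in a cycle. For $z\in A$, let $f(z)$ be the largest size of a $z,(A-z)$-fan, and let $t=\max_{z\in A}f(z)$.
\end{definition}

In this section $G$ is any graph, and $A$ is a critical set with $|A|\ge3$ and $t\ge2$. If $f(x)=t$ and $C$ is a cycle containing $A-x$, then $x\notin V(C)$. Truncating an $x,(A-x)$-fan gives an $x,V(C)$-fan of size $t$.

\begin{definition}
A {\bf tight triple} $(x,C,F)$ consists of a vertex $x\in A$ with $f(x)=t$, a cycle $C$ containing $A-x$, and an $x,V(C)$-fan $F$ of size $t$, where $C$ and $F$ are chosen, for this $x$, so that $F$ has as few vertices as possible.
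\end{definition}

Fix a tight triple $(x,C,F)$. A {\em gap} is a segment of $C$ between two consecutive vertices of $A$, including both of them. For $p\in V(C)$, let $\pi(p)$ be the first vertex of $A$ on $C$ at or after $p$.

If two ends of an $x,V(C)$-fan were in a common gap, we could replace the part of the gap between them by a path through $x$ and get a cycle containing $A$. So this never happens, and the paths of such a fan can be extended along the segments $C[p,\pi(p)]$ to an $x,(A-x)$-fan. Thus
\begin{equation}\label{fanx}
\text{every $x,V(C)$-fan has at most one end in each gap, and has size at most $t$.}
\end{equation}

Let $u_1,\dots,u_t$ be the ends of $F$ in cyclic order, and let $F_i$ be the path of $F$ ending at $u_i$. Let $x_i$ be the first vertex of $A$ on $C$ strictly after $u_i$. By~\eqref{fanx}, the vertices $u_1,x_1,u_2,x_2,\dots,u_t,x_t$ are distinct and appear on $C$ in this order. Put $x_0=x$ and $I=\{x_0,x_1,\dots,x_t\}$. For $0\le i\le t$, let $B_i$ be the vertex set of the component of $G-(V(C)-x_i)$ that contains $x_i$.

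\begin{claim}\label{sep}
If $1\le i\le t$, $0\le j\le t$ and $j\ne i$, then no vertex of $C(u_i,x_i]$ has a neighbor in $B_j$. Hence $B_0,\dots,B_t$ are pairwise disjoint, and no edge joins two of them.
\end{claim}

\begin{proof}
Suppose $p\in C(u_i,x_i]$ has a neighbor in $B_j$.

First let $j=0$. Take a shortest path $P$ from $p$ through $B_0$ to $V(F)\setminus V(C)$, and let $v$ be its last vertex. If $v$ lies on some $F_h$ with $h\ne i$, then there is an $x,V(C)$-fan with ends $u_i$ and $p$, contrary to~\eqref{fanx}. So $v$ is an internal vertex of $F_i$. Replace $C[u_i,p]$ by the part of $F_i$ from $u_i$ to $v$, followed by $P$. The new cycle contains $A-x$. Stopping $F_i$ at $v$ gives a fan of size $t$ to this cycle with fewer vertices than $F$, a contradiction.

Now let $j\ge1$, and let $P$ be a path from $x_j$ through $B_j$ to $p$. By the previous paragraph $x_j$ has no neighbor in $B_0$, so $P$ avoids $B_0$. Then
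\[
P\cup C[p,u_j]\cup F_j\cup F_i\cup C[x_j,u_i]
\]
is a cycle containing $A$, a contradiction.

The second statement follows from the first with $p=x_i$.
\end{proof}

\begin{lem}\label{count}
For $0\le i\le t$, let $R_i\subseteq V(G)-x_i$ be a set such that $R_i\setminus V(C)\subseteq B_i$ and $R_i\cap V(C)$ is the set of ends of some $x_i,(V(C)-x_i)$-fan. Then each $R_i$ is disjoint from $I$, and
\[
\Big|\bigcup_{i=0}^t R_i\Big|\ \ge\ \sum_{i=0}^t|R_i|-t^2 .
\]
In particular, $|N(I)|\ge\sum_{i=0}^t d(x_i)-t^2$.
\end{lem}

\begin{proof}
Let $S_i=R_i\cap V(C)$. Every vertex of $S_i$ has a neighbor in $B_i$. By Claim~\ref{sep}, the sets $R_i$ avoid $I$ and are pairwise disjoint outside $C$. By~\eqref{fanx}, $|S_0|\le t$. So it is enough to prove that
\begin{equation}\label{heads}
\sum_{i=1}^t|S_i|-\Big|\bigcup_{i=1}^tS_i\Big|\le t(t-1).
\end{equation}
For $i\ge1$, let $S_i^*$ be the set of all $p\in S_i$ that also belong to some $S_j$ with $j\geq 1$ and $x_j\in C(p,x_i)$. A vertex that lies in exactly $r\ge1$ of the sets $S_1,\dots,S_t$ lies in exactly $r-1$ of the sets $S^*_1,\dots,S^*_t$. So the left side of~\eqref{heads} equals $\sum_i|S_i^*|$. We will show that $|S_i^*|\le t-1$.

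We claim that $\pi$ is injective on $S_i^*$. Otherwise there are distinct $p,q\in S_i^*$ such that $C[p,q)$ contains no vertex of $A$. Choose $j$ with $p\in S_j$ and $x_j\in C(p,x_i)$. Then $q\in C(p,x_j]$, and $q\notin C(u_j,x_j]$ by Claim~\ref{sep}. Hence $x_i,p,q,u_j,x_j,u_i$ appear on $C$ in this order, possibly with $q=u_j$. Let $P$ be a path from $x_j$ through $B_j$ to $p$, and $Q$ a path from $x_i$ through $B_i$ to $q$. Then
\[
C[x_i,p]\cup P\cup C[x_j,u_i]\cup F_i\cup F_j\cup C[q,u_j]\cup Q
\]
is a cycle. It passes through $x$, and it omits from $C$ only $C(p,q)$, $C(u_j,x_j)$ and $C(u_i,x_i)$. So it contains $A$, a contradiction.

Now take the paths of the given fan from $x_i$ that end in $S_i^*$, and extend the path ending at $p$ along $C[p,\pi(p)]$. By the definition of $S_i^*$, these segments lie in $C(x_i,u_i)$, and by the previous paragraph they are disjoint. Add one more path: $C^-[x_i,u_i]$, continued along $F_i$ to $x$ if $u_i\notin A$. We obtain an $x_i,(A-x_i)$-fan of size $|S_i^*|+1$. Therefore $|S_i^*|+1\le f(x_i)\le t$, which proves~\eqref{heads}.

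For the last statement, take $R_i=N(x_i)$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{extremal}}

{\em Proof of Theorem~\ref{main}.} Let $\delta\ge n$, and let $G\in\cG(n,m,\delta)$ be a $k$-connected graph in which no cycle covers $X$. We must show that $n\ge2k$ and $m\ge(k+1)\delta-ks$.

Choose a critical set $A\subseteq X$. By Dirac's theorem~\cite{D}, any $k$ vertices of $G$ lie on a cycle. So $|A|\ge k+1$, and $f(z)\ge k$ for every $z\in A$. Fix a tight triple $(x,C,F)$ and keep the notation of Section~2. Let $C$ have length $2\ell$; then $\ell<n$.

\begin{claim}\label{outside}
We have $t\le n-k$, and each vertex of $I$ has at least $k-1$ neighbors outside $C$.
\end{claim}

\begin{proof}
Since $\delta>\ell$, the vertex $x$ has a neighbor outside $C$. This neighbor has degree at least $k$, and by Claim~\ref{sep} it is adjacent to none of $x_1,\dots,x_t$. Thus $k\le n-t$. By~\eqref{fanx}, it follows that $x$ has at least $\delta-t\ge k$ neighbors outside $C$.

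Let $i\ge1$. By the minimality of $F$, only one neighbor of $x$ lies on $F_i$. So $x$ has a neighbor $y\notin V(C)\cup V(F_i)$. Let $v\ne u_i$ be a neighbor of $y$ on $C$, and let $v'$ be the successor of $v$ on $C$. By Claim~\ref{sep}, $v\in C(x_i,u_i)$. If $x_iv'$ were an edge, then together with $C[v',u_i]$, $F_i$, the path $xyv$ and $C[x_i,v]$ it would form a cycle containing $A$. So at least $|N(y)\cap V(C)|-1$ of the $\ell$ vertices in $Y\cap V(C)$ are not adjacent to $x_i$. Also, $\delta\ge n\ge \ell+|N(y)\setminus V(C)|$. Hence
\[
|N(x_i)\setminus V(C)|\ge\delta-\ell+|N(y)\cap V(C)|-1\ge d(y)-1\ge k-1.\qedhere
\]
\end{proof}

Since $t\ge k$, Claim~\ref{outside} gives $n\ge 2k$, and so $s\ge1$.

For each $0\le i\le t$, pick $k-1$ neighbors of $x_i$ outside $C$. Each of them has at least $k-1$ neighbors other than $x_i$, so we can greedily match them to a set $W_i\subseteq X-x_i$ of size $k-1$. Put $R_i=N(x_i)\cup W_i$. These sets satisfy the hypothesis of Lemma~\ref{count}: the required fan consists of the edges from $x_i$ to $C$ and the paths of length two from $x_i$ to $W_i\cap V(C)$ given by the matching.

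\medskip
{\bf Case 1}: $t\ge k+1$. By Lemma~\ref{count},
\[
m+n-(t+1)\ge (t+1)(\delta+k-1)-t^2 .
\]
Since $k+1\le t\le\delta-1$, this yields
\[
m+n\ge \delta+k+t(\delta+k-t)\ge\delta+k+(k+1)(\delta-1)=(k+2)\delta-1.
\]
So $m\ge(k+1)\delta-1>(k+1)\delta-ks$.

\medskip
{\bf Case 2}: $t=k$ and $|A|\ge k+2$. Now $f(z)=k$ for all $z\in A$. Every set $S$ with $S\cap A=\{z\}$ has $|N(S)|\ge k$. If equality holds, call $S$ a {\em $z$-fragment}. By Menger's theorem, a $z$-fragment exists. The standard inequality
\[
|N(S\cap S')|+|N(S\cup S')|\le|N(S)|+|N(S')|
\]
shows that the intersection of two $z$-fragments is a $z$-fragment. So one $z$-fragment, say $D_z$, is contained in all the others. By its minimality, $G[D_z]$ is connected.

\begin{claim}\label{disjoint}
The sets $D_z$, $z\in A$, are pairwise disjoint.
\end{claim}

\begin{proof}
Let $v,z\in A$ be distinct, and put $T_v=N(D_v)$ and $T_z=N(D_z)$.

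Suppose first that $z\notin T_v$ and $v\notin T_z$. The sets $D'_v=D_v\setminus(D_z\cup T_z)$ and $D'_z=D_z\setminus(D_v\cup T_v)$ contain $v$ and $z$, respectively. Moreover,
\[
N(D'_v)\subseteq (T_v\setminus D_z)\cup(T_z\cap D_v),\qquad
N(D'_z)\subseteq (T_z\setminus D_v)\cup(T_v\cap D_z).
\]
Thus $|N(D'_v)|+|N(D'_z)|\le 2k$, and $D'_v$ is a $v$-fragment. Hence $D'_v=D_v$, and $D_v\cap D_z=\emptyset$.

By symmetry, it remains to treat the case $z\in T_v$. Suppose there is a vertex $w\in D_v\cap D_z$, and note that $w\ne v$. Take a tight triple $(v,C',F')$. By~\eqref{fanx} and Menger's theorem, some $v$-fragment is disjoint from $C'$. So $D_v$ is disjoint from $C'$. Each of the $k$ paths of $F'$ therefore contains exactly one vertex of $T_v$, and avoids $D_v$ from that vertex on. In particular, $z$ is an end of $F'$.

There is a $w,(T_v+v)$-fan of size $k$, and its internal vertices lie in $D_v$. We may assume that $v$ is one of its ends. Otherwise, take a shortest path in $G[D_v]$ from $v$ to the fan, and use it to redirect one path of the fan to $v$. Keep the path to $v$, and $k-2$ further paths that do not end at $z$. Continue each of the latter along $F'$ until it reaches $C'$.

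Exactly one end $u\ne z$ of $F'$ is not reached in this way. Continue each of the $k-2$ paths along $C'-z$, in the direction of $u$, until it first meets $A$. By~\eqref{fanx}, the added segments are pairwise disjoint, stop before $u$, and avoid the two gaps that contain $z$. These two gaps are themselves paths from $z$ to two different vertices of $A$.

Altogether we have $1+(k-2)+2=k+1$ paths. Each starts at $w$ or $z$, and so in $D_z$, and each ends in $A-z$. They are disjoint apart from their starting vertices. Hence $|T_z|\ge k+1$, a contradiction.
\end{proof}

Let $z\in A$. Since $\delta>k$, the vertex $z$ has a neighbor $y$ in $D_z$. The sets $N(z)$ and $N(y)$ are disjoint subsets of $D_z\cup N(D_z)$, so $|D_z|\ge\delta+k-k=\delta$. By Claim~\ref{disjoint}, $m+n\ge(k+2)\delta$. So $m\ge(k+1)\delta>(k+1)\delta-ks$.

\medskip
{\bf Case 3}: $t=k$ and $|A|=k+1$. Then $A=I$. Reversing the orientation of $C$ does not change the set $I$ or the family of sets $B_i$. Every vertex of $C$ other than $u_1,\dots,u_k$ lies in a segment $C(u_i,x_i]$ for one of the two orientations. So, by Claim~\ref{sep}, only $u_1,\dots,u_k$ can belong to more than one of the $k+1$ sets $R_i$.

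Let $r$ be the number of vertices $u_i$ in $Y$. Counting separately in $Y$ and in $X\setminus I$, we get
\begin{equation}\label{case3}
m\ge(k+1)\delta-kr\qquad\text{and}\qquad n-(k+1)\ge(k+1)(k-1)-k(k-r).
\end{equation}
The second inequality says that $n\ge k(r+1)$. Since also $r\le k$, we have $r\le s$. The first inequality now gives $m\ge(k+1)\delta-ks$. \qed

\bigskip
{\em Proof of Theorem~\ref{extremal}.} Follow the proof above with $m=(k+1)\delta-k^2$. Cases 1 and 2 give $m\ge(k+1)\delta-1$, so we are in Case~3. Then~\eqref{case3} forces $r=k$ and $n\ge k(k+1)$, and the first inequality in~\eqref{case3} is an equality. This means that every vertex of $U=\{u_1,\dots,u_k\}$ is adjacent to all of $I$, and that the sets $Y_i=N(x_i)\setminus U$ have size $\delta-k$ and partition $Y\setminus U$.

Suppose some $v\in X\setminus I$ has neighbors $y\in Y_i$ and $y'\in Y_j$ with $i\ne j$. We can close the path $x_iyvy'x_j$ into a cycle by alternating between the $k$ vertices of $U$ and the other $k-1$ vertices of $I$. This cycle contains $A=I$, a contradiction.

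So for each $v\in X$ there is an $i$ with $N(v)\subseteq U\cup Y_i$, and equality holds because $d(v)\ge\delta$. Let $X_i=N(Y_i)$. The vertices of $Y_i$ have degree at least $k$, so $|X_i|\ge k$. Thus $G\in\cF_{k,k}(n,\delta)$. \qed

\section{Proofs of Theorem~\ref{pan} and Corollary~\ref{pan2}}

{\em Proof of Theorem~\ref{pan}.} Suppose the theorem fails for $G$. Take a smallest subset of $X$ with at least three vertices on which no cycle is based, and delete the rest of $X$. The hypotheses still hold. So we may assume that $A=X$ is critical, and that $G$ has a cycle based on each $B\subseteq X$ with $3\le|B|<n$. By Theorem~\ref{seven}, $n\ge8$. By~\eqref{snp}, $t\ge2$.

\medskip
{\bf Case 1}: $t\le3$. For each $z\in X$, let $T_z\not\ni z$ be a set of at most three vertices that meets all paths from $z$ to $X-z$. Put $P_z=N(z)\setminus T_z$. All neighbors of vertices of $P_z$ lie in $T_z+z$.

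A $6$-cycle through $z$ and two other vertices of $X\setminus T_z$ shows that $|T_z\cap Y|\ge2$. Hence $|T_z\cap X|\le1$. Call distinct $z,z'$ {\em partners} if $P_z\cap P_{z'}\ne\emptyset$. Then $z'\in T_z$ and $z\in T_{z'}$, so each vertex has at most one partner.

If $X$ contains five vertices no two of which are partners, then $m\ge5(\delta-3)$, a contradiction. So $n=8$ and $X$ splits into four pairs of partners. Take a cycle $z_1y_1z_2y_2z_3y_3z_4y_4z_1$ whose base vertices come from different pairs. A common neighbor of $z_i$ and $z_j$, $i\ne j$, must lie in both $T_{z_i}$ and $T_{z_j}$. Hence $T_{z_1}\cap Y=\{y_4,y_1\}$ and $T_{z_3}\cap Y=\{y_2,y_3\}$, and so $z_1$ and $z_3$ have no common neighbor. But they lie on a $6$-cycle, a contradiction.

\medskip
{\bf Case 2}: $4\le t\le\delta-4$. By Lemma~\ref{count}, $m\ge\delta+t(\delta-t)\ge5\delta-16$, a contradiction.

\medskip
{\bf Case 3}: $t\ge\delta-3$. Take a tight triple $(x,C,F)$, and let $U=\{u_1,\dots,u_t\}$. The cycle $C$ has $n-1$ vertices in each part. Since $X-x\subseteq V(C)$, the path $F_i$ is a single edge whenever $u_i\in Y$. Call a vertex of $X$ {\em single} if it lies on $C$ and both of its neighbors along $C$ are in $U$.

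By Claim~\ref{sep}, $\hN(I)\subseteq Y\cap V(C)$, and the successor of a vertex of $U\cap X$ on $C$ is not in $\hN(I)$. So~\eqref{snp} gives
\[
t+1\le n-1-|U\cap X|.
\]
Since $t\ge\delta-3\ge n-3$, either $t=n-2$ and $U\subseteq Y$, or $t=n-3$, $\delta=n$ and $|U\cap X|\le1$.

\begin{claim}
The triple can be chosen so that $U\subseteq Y$.
\end{claim}

\begin{proof}
Suppose not, and let $u_1\in X$. Then $\delta=n$ and $t=n-3$. By the minimality of $F$, the vertex $x$ has at most $t-1$ neighbors on $C$. The same holds for every single vertex $z$: otherwise we could replace $z$ by $x$ on $C$, and $t$ edges at $z$ would give a tight triple with all ends in $Y$. So $x$ and all single vertices have at least four neighbors outside $C$.

Only two vertices of $X\cap V(C)$ are not in $I$, so at most two of $x_2,\dots,x_t$ are not single. These are not adjacent to the successor of $u_1$, and so have at least two neighbors outside $C$. Finally, $x_1$ has at least one. By Claim~\ref{sep},
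\[
m\ge(n-1)+4(t-2)+2+2+1=5\delta-16,
\]
a contradiction.
\end{proof}

From now on $U\subseteq Y$. Let $Z$ consist of $x$ and all single vertices. Write $p^-$ and $p^+$ for the predecessor and the successor of $p$ on $C$. As in \cite{KLLZ1}, a {\em CON} of two vertices is a common neighbor outside $C$. We use the following facts.
\begin{enumerate}
\item[(a)] No two vertices of $I$ have a CON, for either orientation of $C$ (Claim~\ref{sep}). By~\eqref{fanx}, $x$ has no CON with any vertex, and $N(x)\cap V(C)=U$.
\item[(b)] Some two vertices of $X$ have a CON, since $|\hN(X)|\ge n$.
\item[(c)] If $y\in (Y\cap V(C))\setminus U$, and $y^-$ and $y^+$ have a CON, then exchanging $y$ for this CON gives another tight triple with the same $F$ and the same cyclic order of $X-x$.
\item[(d)] There is no {\em good path}, that is, no path in $G-x$ that contains $X-x$ and has both ends in $U$. Indeed, $x$ would close it into a cycle.
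\end{enumerate}
The graph $C-U$ consists of $t$ paths, which contain $t+1$ or $t+2$ vertices of $X$ in total. There are three possibilities. We write the nontrivial paths of $C-U$ along the orientation of $C$.

\medskip
{\bf Case 3.1}: The only nontrivial path is $ay_1b$. By (a) and (b), $a$ and $b$ have a CON. By (c) and (a), $y_1\notin\hN(Z+a)$. So $\hN(Z+a)\subseteq U$, while $|Z+a|=t+1$. This contradicts~\eqref{snp}.

\medskip
{\bf Case 3.2}: The only nontrivial path is $ay_1by_2c$. Here $|Z|=t$.

Suppose $a$ and $c$ have a CON $y$. By (a) and~\eqref{snp} applied to $Z+a$, one of $y_1,y_2$ is adjacent to a single vertex $w$. By symmetry we may assume that it is $y_1$. Then
\[
C[w^+,a]\,y\,c\,y_2\,b\,y_1\,C^-[w,c^+]
\]
is a good path, a contradiction.

So, in every triple of this type, no two of the $t+2$ vertices of $Z\cup\{a,c\}$ have a CON. By~\eqref{snp}, both $y_1$ and $y_2$ lie in $\hN(Z\cup\{a,c\})$. By (c), it follows that $b$ has no CON with $a$ or with $c$. By (b), $b$ then has a CON $y$ with a single vertex $v$.

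The vertex $y_1$ has a neighbor $w$ that is single or equal to $c$. If $w=c$, then
\[
C[v^+,a]\,y_1\,c\,y_2\,b\,y\,C^-[v,c^+]
\]
is a good path. Otherwise, let $Q$ be the segment of $C$ between $w$ and $v$ that avoids $b$; it may be one vertex. Delete $Q$ from $C$, and replace the edge $y_1b$ by the path that goes from $y_1$ to $w$, along $Q$ to $v$, and through $y$ to $b$. This again gives a good path.

\medskip
{\bf Case 3.3}: The nontrivial paths are $ay_1b$ and $cy_2d$. Here $|Z|=t-1$. By (a), only the pairs $\{a,b\}$, $\{c,d\}$, $\{a,d\}$ and $\{b,c\}$ can have a CON.

Suppose $a$ and $d$ have a CON $y'$. If $b$ and $c$ have a common neighbor $y''$ that is outside $C$ or equal to $y_2$, then $y''\ne y'$. Deleting $ay_1b$ from $C$ and replacing $cy_2d$ by $cy''by_1ay'd$ then gives a good path. So $b$ and $c$ have no CON, and $by_2\notin E(G)$. By symmetry, $cy_1\notin E(G)$.

Now~\eqref{snp} applied to $Z\cup\{b,c\}$ shows that $y_1$ or $y_2$ is adjacent to a single vertex $w$. By symmetry we may assume that it is $y_2$. According as $w\in C[d,a]$ or $w\in C[b,c]$, we have the good path
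\[
C^-[w^-,d]\,y'\,C[a,c]\,y_2\,C[w,a^-]
\qquad\text{or}\qquad
C^-[a^-,d]\,y'\,C[a,w]\,y_2\,C^-[c,w^+].
\]

Thus, in every triple of this type, $a$ and $d$ have no CON, and by symmetry neither do $b$ and $c$. By (b) we may assume that $a$ and $b$ have a CON. Then (c) shows that $N(y_1)=\{a,b\}$. If $c$ and $d$ also have a CON, then likewise $N(y_2)=\{c,d\}$, and so $\hN(Z\cup\{a,c\})\subseteq U$. Otherwise $\hN(Z\cup\{a,c,d\})\subseteq U+y_2$. Both conclusions contradict~\eqref{snp}. \qed

\bigskip
{\em Proof of Corollary~\ref{pan2}.} Let $\delta$ be the minimum degree of $\cH$. The incidence graph lies in $\cG(n,m,\delta)$, with $\delta\ge n$ and $m\le5\delta-17$. Condition~\eqref{snp} is always necessary, and here it is sufficient by Theorem~\ref{pan}. \qed

\bigskip
\noindent{\Large\bf Concluding remarks.}

\medskip
1. Lemma~\ref{count} does not require $G$ to be bipartite. It shows that if a set $W$ in a $k$-connected graph, $k\ge2$, lies on no cycle, then for some $t\ge k$ there is an independent set $I\subseteq W$ of size $t+1$ with $|N(I)|\ge\sum_{z\in I}d(z)-t^2$. Since $|N(I)|\le|V(G)|-t-1$, this contains Ota's theorem as stated in the introduction.

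2. We may also let the edges of a hypergraph play the role of $X$ in Theorem~\ref{main}. If a $k$-connected hypergraph has at most $r$ edges, each of size at least $r$, and at most $(k+1)(r-k)+k-1$ vertices, then a single Berge cycle uses all of its edges.

3. Theorem~\ref{main} is exact for all values of the parameters, but we have not classified the extremal graphs for $n<k(k+1)$. Theorem~\ref{pan} is only a partial result: we do not prove the conjecture of \cite{KLLZ2} that~\eqref{snp} suffices for every $m$. We also do not address the second part of Jackson's conjecture (see \cite{J,KLZ}), which concerns long cycles when $n>\delta$.

\end{document}
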